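\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rsh}{R^{\mathrm{sh}}}

\begin{document}

\title[Definiteness of the geometric height pairing]{Definiteness of the geometric height pairing\\ in large characteristic}
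\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14C25, 14G40, 14D07, 14G17}
\keywords{Height pairing, Hodge index conjecture, standard conjectures, Abel--Jacobi map, normal function}

\begin{abstract}
We prove the Hodge index conjecture for Beilinson's height pairing over function fields, with strict inequality, on the span of the subvarieties of degree at most $d$ of a smooth variety of degree at most $d$ in $\PP^N$, once the characteristic exceeds a bound depending only on $N$ and $d$. The base curve, the bad fibres and the codimension are arbitrary. We deduce cases of the standard conjecture of Hodge type for $\ell$-adic homological equivalence. We also show that the linear relations among the $\ell$-adic Abel--Jacobi classes of such cycles are rational and independent of $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth projective curve over an algebraically closed field $k$, let $K=k(B)$, and let $\ell$ be a prime invertible in $k$. Let $X\subset\PP^N_K$ be a smooth, geometrically connected, projective variety of dimension $m$, with hyperplane class $L$. A null-homologous cycle $Z$ of codimension $n$ on $X$ has an \emph{Abel--Jacobi class}
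\[
\nu_\ell(Z)\in H^1(B,j_*V)\subset H^1(K,V),\qquad V=H^{2n-1}(X_{\bar K},\Q_\ell(n)),
\]
where $j$ is the inclusion of the generic point. Beilinson's \emph{height pairing} $\langle\ ,\ \rangle$ is obtained by applying Poincar\'e duality on $B$ to these classes \cite[\S1]{Be}; see also \cite{RS}. For $2n\le m+1$, the class $\nu_\ell(Z)$ is \emph{primitive} if it is killed by $L^{m+2-2n}$. The Hodge index conjecture predicts that
\begin{equation}\label{eq:index}
(-1)^n\langle Z,L^{m+1-2n}Z\rangle>0\quad\text{whenever $\nu_\ell(Z)$ is primitive and non-zero.}
\end{equation}
This is the counterpart for heights of Grothendieck's standard conjecture of Hodge type \cite{Gr}, \cite[\S5]{Be}. Besides a sign, it asserts that an intersection number detects a cohomology class, as in the conjecture that numerical and homological equivalence agree.

In characteristic $0$, the inequality \eqref{eq:index} follows from Hodge theory \cite{Zu}; see also \cite{Zh2}. In characteristic $p$ it is classical for $n=1$. For $n=2$ it includes the case of the Gross--Schoen cycle on the cube of a curve, which Zhang singled out in \cite[Conj.\ 1.4.1]{Zh}. The standard conjecture of Hodge type was proved for abelian fourfolds, modulo numerical equivalence, by Ancona \cite{Anc}, and a proof for all abelian varieties has recently been announced \cite{OAI}. These results do not apply to the total space of a general fibration over $B$.

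\subsection{New cases}

Let $Z^n_d(X)$ be the $\Q$-vector space spanned by the subvarieties of $X_{\bar K}$ of codimension $n$ and degree at most $d$. Let $Z^n_d(X)_0$ be the subspace of null-homologous cycles. Each of its elements is defined over a finite extension of $K$, where we compute its class and its height. Neither the vanishing of the class nor the sign of the height depends on the extension.

\begin{theorem}\label{thm:index}
For all $N$ and $d$ there is an integer $p_0=p_0(N,d)$ with the following property. If $k$ has characteristic $p>p_0$ and $X\subset\PP^N_K$ has degree at most $d$, then \eqref{eq:index} holds for every $Z\in Z^n_d(X)_0$ with $2n\le m+1$ and every $\ell\neq p$. Its left side is a rational number.
\end{theorem}

The bound does not depend on $B$, on the heights of the equations, or on the number and coefficients of the components of $Z$. Thus the total spaces over $k$ do not form a bounded family, and we do not assume that they lift to characteristic $0$. For example, a single bound works for all null-homologous combinations of lines and conics on all smooth quintic threefolds over all function fields of curves.

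\subsection{Standard conjectures}

The strictness of the inequality has the following consequences. We keep the hypotheses on $k$ and $X$ from Theorem \ref{thm:index}.

\begin{theorem}\label{thm:standard}
Let $\cX\to B$ be a morphism from a smooth projective $k$-variety, with generic fibre $X$. Let $\mathcal L$ be an ample class on $\cX$ restricting to a multiple of $L$, and let $2n\le m+1$. Let $z\in H^{2n}(\cX,\Q_\ell(n))$ be the class of a cycle whose geometric generic fibre lies in $Z^n_d(X)$. Suppose that $z$ restricts to zero on every closed fibre, that $\mathcal L^{m+2-2n}z=0$, and that $z\neq0$. Then
\[
(-1)^n\,\mathcal L^{m+1-2n}\cdot z^2>0 .
\]
In particular, $z$ is not numerically trivial.
\end{theorem}

\begin{theorem}\label{thm:ell}
For every $n$, the space $Z^n_d(X)_0$ and the kernel of $\nu_\ell$ on it are independent of $\ell\ne p$. Classes in $\nu_\ell(Z^n_d(X)_0)$ that are linearly independent over $\Q$ are linearly independent over $\Q_\ell$.
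\end{theorem}

The proofs start with a complex family of varieties and cycles. The part of the intermediate Jacobian that is an abelian variety is handled by the Hodge index theorem for surfaces. On the remaining part, we construct finitely many algebraic functions whose orders of vanishing bound the local heights from below. These functions survive reduction modulo almost all primes, and the product formula then gives the result.

\subsection{Outline}

Section \ref{s:prelim} recalls local heights, specialization and normal functions. In Section \ref{s:complex} we construct the functions just mentioned. In Section \ref{s:proof} we prove the three theorems and compare them with related work.

\section{Preliminaries}\label{s:prelim}

All variations of Hodge structure are rational and admit a lattice. Pure variations of weight $-1$ are polarized, with the sign convention for which the cup product on $H^1(C,\Q(1))$ of a curve $C$ is a polarization.

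\subsection{Local heights}

Let $U\subset B$ be a dense affine open subset. Let $\V$ be a lisse $\Q_\ell$-sheaf on $U$ with a perfect alternating form $\psi\colon\V\otimes\V\to\Q_\ell(1)$. The group $H^1(B,j_*\V)$ is the image of $H^1_c(U,\V)\to H^1(U,\V)$. It consists of the classes that vanish over each completion $K_b$. For such a class $\nu$, with lift $\tilde\nu\in H^1_c(U,\V)$, put
\[
h(\nu)=\pm\Tr(\tilde\nu\cup_\psi\nu)\in\Q_\ell .
\]
This is a quadratic form, additive over orthogonal sums. We fix the sign once and for all so that $h=-\mathcal D^2$ on the class of a divisor $\mathcal D$ on a fibred surface that is orthogonal to all components of fibres.

On $V=H^{2n-1}(X_{\bar K},\Q_\ell(n))$ we use the form for which the Lefschetz decomposition is orthogonal and
\[
\psi(L^{n-i}x,L^{n-i}y)=(-1)^{i-1}\Tr(L^{m+1-2i}xy)
\]
for primitive $x,y$ of degree $2i-1$. Over $\C$ this is a polarization. If $\nu_\ell(Z)$ is primitive, then
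\begin{equation}\label{eq:hZ}
h(\nu_\ell(Z))=(-1)^n\langle Z,L^{m+1-2n}Z\rangle .
\end{equation}

A class $\nu\in H^1(U,\V)$ defines an extension $\E$ of $\Q_\ell$ by $\V$. Dualizing and using $\psi$ gives
\begin{equation}\label{eq:dual}
0\to\Q_\ell(1)\to\E^\vee(1)\to\V\to0 .
\end{equation}
A \emph{biextension} of $\nu$ is a class $\xi\in H^1(U,\E^\vee(1))$ lifting $\nu$. This definition makes sense over any base, and also for rational local systems on a complex variety.

If $\nu$ vanishes over $K_b$, then \eqref{eq:dual} splits over $K_b$. The restriction of $\xi$ then comes from a unique element
\[
\mu_b\in H^1(K_b,\Q_\ell(1))=\Q_\ell ,
\]
called the \emph{local height}. We normalize the sign of the last identification so that the next formula holds as written.

\begin{lemma}\label{lem:local}
If $\nu\in H^1(B,j_*\V)$ has a biextension, then $h(\nu)=\sum_{b\in B\setminus U}\mu_b$.
\end{lemma}

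\begin{proof}
Compute $R\Gamma_c(U,-)$ as the mapping fibre of $R\Gamma(U,-)\to\bigoplus_{b\notin U}R\Gamma(K_b,-)$, and represent $\xi$ and $\nu$ by compatible cocycles. A lift $\tilde\nu$ is a pair $(\nu,(v_b))$ with $dv_b=\nu|_{K_b}$. Lift $v_b$ to $\tilde v_b\in\E^\vee(1)$. Up to a universal sign, the coboundary of $(\xi,(\tilde v_b))$ is $(0,(\xi|_{K_b}-d\tilde v_b))$, whose trace is $\pm\sum\mu_b$. On the other hand, the connecting map of \eqref{eq:dual} is cup product with $\pm\nu$.
\end{proof}

The next lemma is the known case $n=1$ of \eqref{eq:index}.

\begin{lemma}\label{lem:kummer}
Let $A/K$ be a polarized abelian variety. Let $\kappa(P)\in H^1(K,V_\ell A)$ be the Kummer class of $P\in A(K)\otimes\Q$. Then $\kappa(P)\in H^1(B,j_*V_\ell A)$, and $h(\kappa(P))$ is a non-negative rational number independent of $\ell$. It vanishes only if $\kappa(P)=0$.
\end{lemma}

\begin{proof}
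Let $C\subset A^\vee$ be a smooth complete intersection curve for a large multiple of the dual polarization. The map $A=\Pic^0(A^\vee)\to\Pic^0(C)$ pulls the principal polarization back to a positive rational multiple of the given one. So $V_\ell A$ is an orthogonal summand of $V_\ell\Pic^0(C)$, and we may assume $A=\Pic^0(C)$.

Represent $P$ by a $\Q$-divisor $\mathcal D$ on a regular projective model of $C$, orthogonal to all components of fibres. Its class vanishes on the fibres, so it lifts to cohomology with compact supports over $U$, and $h(\kappa(P))=-\mathcal D^2$. By the Hodge index theorem $\mathcal D^2\le0$. If equality holds, then $\mathcal D$ is numerically, hence homologically, a multiple of a fibre, and $\kappa(P)=0$.
\end{proof}

\subsection{Specialization}

An \emph{arc} in a complex variety $Y$ is a holomorphic map $\gamma$ from a punctured disc to $Y$ that extends to the disc in some compactification of $Y$. Suppose a class on $Y$ has a rational biextension and vanishes along $\gamma$. The construction above then gives a local height $\mu(\gamma)\in\Q$.

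Let $R\subset\C$ be a smooth $\Z$-algebra. Call an $R$-scheme \emph{good} if it is the complement of a relative simple normal crossings divisor in a smooth projective $R$-scheme with geometrically connected fibres. Every smooth connected quasi-projective complex variety has a good model over some $R$.

Suppose $k$ has characteristic $p>0$ and we are given $R\to k$. Let $\Rsh$ be the strict henselization of $R$ at this geometric point. It is a countable domain, algebraic over $R$, and we fix an $R$-embedding $\Rsh\subset\C$.

\begin{lemma}\label{lem:special}
Let $Y$ be a good $R$-scheme.
\begin{enumerate}
\item[(a)] For $\ell\neq p$ and every lisse $\Q_\ell$-sheaf $\mathcal F$ on $Y_{\Rsh}$, the maps $H^i(Y_{\Rsh},\mathcal F)\to H^i(Y_\C,\mathcal F)$ are bijective. In particular, morphisms, direct summands and extensions of such sheaves extend uniquely from $Y_\C$ to $Y_{\Rsh}$.
\item[(b)] For every $y\in Y_k(k((t)))$ there is an arc $\gamma$ in $Y_\C$ with the following properties. Every unit on $Y$ has the same order along $y$ and $\gamma$. For all $\ell$ and $\mathcal F$ as in \textup{(a)}, the local monodromies of $y^*\mathcal F$ and $\gamma^*\mathcal F$ factor through $\hat\Z'(1)=\prod_{\ell'\neq p}\Z_{\ell'}(1)$, and the two representations are isomorphic, functorially in $\mathcal F$ and compatibly with tensor products and Tate twists.
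\end{enumerate}
\end{lemma}

\begin{proof}
(a) The generic points of the boundary have characteristic $0$, so $\mathcal F$ is tamely ramified. Its higher direct images to $\Spec\Rsh$ are therefore lisse and commute with base change \cite[Exp.\ XIII]{SGA1}, \cite[Th.\ finitude, Appendice]{SGA}.

(b) Extend $y$ to a $k[[t]]$-point of the compactification $\bar Y_{\Rsh}$, and let $\mathcal O$ be the strict henselization at its centre. Let $z_1,\dots,z_a\in\mathcal O$ define the boundary components through this point, and put $e_i=\ord_yz_i$. By Abhyankar's lemma \cite[Exp.\ XIII, \S5]{SGA1}, the fundamental group of $\Spec\mathcal O[1/z_1\cdots z_a]$ is $\hat\Z'(1)^a$.

The ring $\mathcal O/(z_1,\dots,z_a)$ is a countable domain, flat over $\Rsh$, so it embeds in $\C$ over $\Rsh$. This gives a point of $\bar Y(\C)$. Its analytic local ring is strictly henselian, so it receives a map from $\mathcal O$. Choose an arc $\gamma$ centred there with $\ord_\gamma z_i=e_i$. Both $y$ and $\gamma$ induce the map $(e_1,\dots,e_a)\colon\hat\Z'(1)\to\hat\Z'(1)^a$. Finally, a unit on $Y$ is a unit of $\mathcal O$ times a monomial in the $z_i$.
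\end{proof}

\subsection{Normal functions}

Let $S$ be a smooth connected quasi-projective complex variety and $\V$ a variation of weight $-1$ on $S$. A \emph{normal function} $\nu$ is an extension $\E$ of $\Q(0)$ by $\V$ in the category of admissible variations of mixed Hodge structure. Families of null-homologous cycles give normal functions \cite{Sa}.

At each $s\in S$ there is a unique real vector $b_\nu(s)\in F^0\E_s$ lifting $1$. In a flat trivialization, this defines the real analytic \emph{Betti map} $b_\nu$. Griffiths transversality and the reality of $b_\nu$ show that $\partial b_\nu$ takes values in $F^{-1}\V\cap\overline{F^0\V}=\V^{-1,0}$. The squared Hodge norm of $\partial b_\nu$ is a semipositive $(1,1)$-form $\beta_\nu$, the \emph{Betti form}. Its rank is half the real rank of $b_\nu$. These definitions also apply to real linear combinations of normal functions, and $\beta_\nu$ is quadratic in $\nu$.

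We use the following results of Hain, Pearlstein and Brosnan--Pearlstein.

\begin{proposition}\label{prop:BP}
Suppose that $\V$ has unipotent local monodromy, and let $\nu$ be a normal function. After shrinking $S$, there are a rational biextension of the class of $\nu$ and a smooth function $\varphi\colon S\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] We have $i\partial\bar\partial\varphi=c\beta_\nu$ for an absolute constant $c>0$.
\item[(ii)] The class of $\nu$ vanishes along every arc $\gamma$, and $\varphi(\gamma(t))=-\mu(\gamma)\log|t|+O(1)$.
\item[(iii)] Take a polydisc in a normal crossings compactification, with boundary $z_1\cdots z_a=0$. For arcs centred on $z_1=\dots=z_a=0$, the number $\mu(\gamma)$ depends only on $e=(\ord_\gamma z_i)_i$, and it is $O(e_1+\dots+e_a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may scale $\nu$ and $\psi$ to be integral. The results of \cite{BP} that we need are all stated in its introduction. The biextension line bundle of $(\nu,\nu^\vee)$ is algebraic, and its nowhere vanishing algebraic sections are admissible biextension variations. Take such a section on a dense open subset, and let $\varphi$ be its archimedean height.

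Part (i) is Hain's curvature formula \cite[\S13]{Ha}; see also \cite[\S2.5]{GZ1}. Part (ii) is \cite[Thms.\ 5.19 and 5.37]{Pe}, up to a universal sign coming from our normalization of $\mu$. To check this sign, take a section of positive height of a complex elliptic surface. The logarithmic growth rates of the subharmonic function $\varphi$ at the punctures have non-negative sum, while $\sum\mu_b>0$ by Lemma \ref{lem:local}.

For (iii), $\mu(\gamma)$ is determined by the monodromy along $\gamma$, hence by $e$. It differs from a linear function of $e$ by the asymptotic height pairing of \cite{BP}. That pairing is homogeneous of degree one and extends continuously to $\R_{\geq0}^a$.
\end{proof}

We also use three general facts about an admissible, graded-polarized variation of mixed Hodge structure on $S$.
\begin{itemize}
\item \emph{Monodromy} \cite{An}. The connected algebraic monodromy group is a normal subgroup of the generic Mumford--Tate group. If it is trivial, then the period map is locally constant.
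\item \emph{Algebraicity} \cite{BPS}. Each connected component of the locus of integral Hodge classes is an algebraic variety, finite over $S$.
\item \emph{Ax--Schanuel} \cite{Ch,GK}. Let $\Lambda\subset S$ be an irreducible analytic germ with Zariski closure $S_\Lambda$. Let $\Gamma$ be the connected algebraic monodromy group of the smooth locus of $S_\Lambda$, and let $\check D$ be the $\Gamma(\C)$-orbit of the Hodge filtration at a point of $\Lambda$. If the local period map sends $\Lambda$ into an algebraic subset $Y\subset\check D$, then
\begin{equation}\label{eq:AS}
\dim S_\Lambda-\dim\Lambda\ \geq\ \dim\check D-\dim Y .
\end{equation}
\end{itemize}

\section{Complex families}\label{s:complex}

Say that a variation of weight $-1$ is \emph{abelian} if it has type $\{(-1,0),(0,-1)\}$. Throughout this section, $\W$ is an irreducible variation of weight $-1$ on $S$ that is not abelian. We assume that its algebraic monodromy group is connected and that its local monodromy is unipotent.

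Let $\cN$ be a finite-dimensional $\Q$-vector space of normal functions with values in $\W$. Its elements assemble into an admissible variation
\[
0\to\W\to\E\to\cN\otimes\Q(0)\to0 .
\]
Let $r$ be the generic rank of the period map of $\E$.

\subsection{Ranks of Betti forms}

For $\nu\in\cN$, the next proposition follows from the rank formula of Gao and Zhang \cite{GZ1,GZ2}. We use Ax--Schanuel as they do, following Gao \cite{Gao}. The extension to real coefficients is what will make $p_0$ independent of the coefficients of $Z$.

\begin{proposition}\label{prop:rank}
For every non-zero $\nu\in\cN_\R$, the form $\beta_\nu$ has generic rank $r$.
\end{proposition}

\begin{proof}
Let $W\subset E$ be the fibres at a Hodge generic point, and let $G$ be the Mumford--Tate group of $E$. It contains the monodromy group, so $W$ is an irreducible Hodge structure. The image $M$ of $G$ in $\mathrm{GL}(W)$ is reductive. The kernel $G_u$ is an $M$-submodule of $\Hom(\cN,W)$.

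The elements of $G_u$ have no common kernel in $\cN$. Indeed, over that kernel the extension is a representation of $M$, so it splits $G$-equivariantly, and the corresponding normal functions vanish. Hence they have no common kernel in $\cN_\R$ either.

Write $W_\R=\bigoplus_\sigma W_\sigma$ as an orthogonal sum of irreducible $M_\R$-modules. \emph{All the $W_\sigma$ have the same dimension}, say $2w$. To see this, note that $\Delta=\mathrm{End}_M(W)$ is a division algebra with a positive involution. By Albert's classification, $\Delta_\R$ is a product of isomorphic simple algebras, and $W_\R$ is a free $\Delta_\R$-module.

For $\nu\in\cN_\R$, let $E_{\nu,\sigma}$ be the induced extension of $\R$ by $W_\sigma$. Let $\beta_{\nu,\sigma}$ be its Betti form, and let $\rho(\nu,\sigma)$ be the generic rank of this form. Then $\beta_\nu=\sum_\sigma\beta_{\nu,\sigma}$. All these forms have rank at most $r$, because Betti maps factor through the period map. Call $(\nu,\sigma)$ \emph{active} if the evaluation map
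\[
G_u(\R)\to W_\sigma,\qquad u\mapsto u(\nu)_\sigma,
\]
is non-zero, hence surjective. We claim that
\begin{equation}\label{eq:dichotomy}
\rho(\nu,\sigma)\geq\min(r,w)\quad\text{for every active pair.}
\end{equation}

Choose a Hodge generic point $s$ at which the period map and the Betti map of $E_{\nu,\sigma}$ both have maximal rank. Let $b$ be the value of that Betti map at $s$. Its fibre $\Lambda$ near $s$ is defined by the holomorphic condition $b\in F^0$. So $\Lambda$ is a complex submanifold of codimension $\rho(\nu,\sigma)$. Moving $s$ within $\Lambda$, we may assume that it is also a smooth point of $S_\Lambda$. Since $s$ is Hodge generic, the connected monodromy group $\Gamma$ of $S_\Lambda$ is normal in $G$.

If $\Gamma$ is trivial, then $\Lambda$ lies in a fibre of the period map, and $\rho(\nu,\sigma)\geq r$.

Suppose that $\Gamma$ is non-trivial. Then it acts non-trivially on $W$. Otherwise $\W$ would be constant on a finite \'etale cover $S''$ of the smooth locus of $S_\Lambda$, and the monodromy of each element of $\cN$ would be a morphism of mixed Hodge structures $H_1(S'',\Q)\to W$. The source has only the types $(-1,0)$, $(0,-1)$ and $(-1,-1)$, while $W$ is irreducible and not abelian. So these morphisms would vanish, and $\Gamma$ would be trivial.

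By normality, the vectors $gx-x$ with $g\in\Gamma$ and $x\in W$ span an $M$-submodule. It is non-zero, so it equals $W$. As $G_u$ is a sum of copies of $W$, we obtain $G_u=[\Gamma,G_u]\subset\Gamma$.

Let $Y\subset\check D$ be the set of filtrations with $b\in F^0E_{\nu,\sigma,\C}$. It is the zero locus of a section of the bundle $E_{\nu,\sigma,\C}/F^0$, which has rank $w$. This section is transverse to the zero section, because $G_u(\C)$ acts on $\check D$ and translates $b$ by arbitrary elements of $W_{\sigma,\C}$. Thus $Y$ has codimension $w$, and \eqref{eq:AS} gives
\[
\rho(\nu,\sigma)=\dim S-\dim\Lambda\geq\dim S_\Lambda-\dim\Lambda\geq w .
\]
This proves \eqref{eq:dichotomy}.

Now choose $\tau$ such that $W_\tau$ is not of type $\{(-1,0),(0,-1)\}$, and choose a non-zero rational $\nu_0\in\cN$. Evaluation at $\nu_0$ maps $G_u$ onto $W$, so $(\nu_0,\tau)$ is active. But $\rho(\nu_0,\tau)\le\dim W_\tau^{-1,0}<w$. By \eqref{eq:dichotomy}, this forces $r<w$. Therefore $\rho(\nu,\sigma)=r$ for all active pairs. Every non-zero $\nu\in\cN_\R$ belongs to an active pair, and the proposition follows.
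\end{proof}

\begin{lemma}\label{lem:slice}
There are a smooth connected locally closed subvariety $T\subset S$ of dimension $r$, a connected variety $S'$ \'etale over $S$, and a dominant morphism $\pi\colon S'\to T$ with the following properties.
\begin{enumerate}
\item[(a)] There is an isomorphism $\E|_{S'}\simeq\pi^*(\E|_T)$ that preserves $\psi$ and is the identity on $\cN$.
\item[(b)] For every non-zero $\nu\in\cN_\R$, the form $\beta_\nu|_T$ is positive definite on a dense open subset of $T$, in the analytic topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a point where the period map has rank $r$. Choose $T$ through $s$ and transverse to the fibre of the period map. Near $s$, the period map then factors through a holomorphic retraction $\pi_0$ onto $T$.

Consider the local flat section of $\Hom(\mathrm{pr}_1^*\E,\mathrm{pr}_2^*\E)$ on $S\times T$ that is the identity at $(s,s)$. It is a Hodge class exactly along the graph of $\pi_0$. By algebraicity, this graph is open in an irreducible algebraic component of the locus of Hodge classes. That component is generically finite over $S$ and dominates $T$. Let $S'$ be a dense open subset of it that is \'etale over $S$. The tautological class is flat and has the properties in (a) near $(s,s)$, so it has them everywhere.

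Near $s$ we have $\beta_\nu=\pi_0^*(\beta_\nu|_T)$. Part (b) now follows from Proposition \ref{prop:rank} and real analyticity.
\end{proof}

\subsection{Auxiliary functions}

Let $T\subset\mathbb A^M$ be a smooth connected closed subvariety of dimension $r\geq1$, with coordinates $x_1,\dots,x_M$. For an arc $\gamma$ in $T$, put
\[
|\gamma|=\max(0,-\ord_\gamma x_1,\dots,-\ord_\gamma x_M).
\]
Let $\bar T$ be a projective simple normal crossings compactification that maps to $\PP^M$. Let $D$ be the pullback of the hyperplane at infinity. Its support is $\bar T\setminus T$, and $|\gamma|=\ord_\gamma D$.

\begin{lemma}\label{lem:L2}
Let $\varphi$ be a smooth plurisubharmonic function on $T$ that is strictly plurisubharmonic somewhere. Suppose that $\varphi(\gamma(t))=-\mu(\gamma)\log|t|+O(1)$ on every arc, where the real numbers $\mu(\gamma)$ satisfy Proposition \ref{prop:BP}\textup{(iii)} on $\bar T$. Then there are an integer $q\geq1$ and a non-zero regular function $f$ on $T$ such that
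\[
q\mu(\gamma)+\ord_\gamma f\geq|\gamma|\qquad\text{for every arc }\gamma .
\]
\end{lemma}

\begin{proof}
Let $\Omega_q$ be the space of holomorphic $r$-forms $\omega$ on $T$ with $\int_T|\omega|^2e^{-2q\varphi}<\infty$.

\emph{Step 1: the dimension of $\Omega_q$.} This is the usual construction of peak sections. Take coordinates $z$ on a unit ball on which $\varphi$ is strictly plurisubharmonic, and a cut-off function $\chi$ equal to $1$ near its centre $o$. For small $\delta>0$, the function $\varphi'=\varphi+\delta\chi\log|z|$ is plurisubharmonic on $T\setminus\{o\}$, and strictly so on the support of $d\chi$. The manifold $T\setminus\{o\}$ has a complete K\"ahler metric. For a polynomial $P$, the $L^2$ existence theorem \cite[Th.\ 4.1]{Dem} therefore gives an $(r,0)$-form $u$ with
\[
\bar\partial u=\bar\partial(\chi P\,dz),\qquad\int|u|^2e^{-2q\varphi'}<\infty .
\]
The form $\chi P\,dz-u$ extends across $o$ to an element of $\Omega_q$. Integrability forces $u$ to vanish at $o$ to order greater than $q\delta-r$. So $\Omega_q$ realizes all jets of order at most $q\delta-r$. Hence $\dim\Omega_q\geq c'q^r$ for some $c'>0$ and all large $q$.

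\emph{Step 2: behaviour at the boundary.} On a polydisc with boundary $z_1\cdots z_a=0$ and remaining coordinates $z'$, write $\omega\in\Omega_q$ as
\[
\omega=g\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_a}{z_a}\wedge dz',\qquad g=\sum_{I\in\Z^a}g_I(z')z^I .
\]
Fix $e\in\Z_{>0}^a$, and write $\mu(e)$ for the corresponding value of $\mu$. We claim that
\begin{equation}\label{eq:newton}
g_I\neq0\quad\Longrightarrow\quad e\cdot I+q\mu(e)>0 .
\end{equation}
Consider the arcs $\gamma(t)=(u_1t^{e_1},\dots,u_at^{e_a},z')$ with $\frac12<|u_i|<1$. The push-forward of the measure $|du/u|^2|dz'|^2|dt/t|^2$ is at most a constant times $|dz/z|^2|dz'|^2$, since $|z_1|$ determines $|t|$ up to a bounded factor. By Fubini's theorem, for almost all $(u,z')$ the integral
\[
\int|g(\gamma(t))|^2\,|t|^{2q\mu(e)}\,|dt/t|^2
\]
converges near $t=0$. So the coefficient $\sum_{e\cdot I=i}g_I(z')u^I$ of $t^i$ vanishes whenever $i+q\mu(e)\le0$. This holds for almost all $(u,z')$, hence identically, which proves \eqref{eq:newton}.

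The case $a=1$, with Hartogs' theorem and GAGA, shows that $\Omega_q\subset H^0(\bar T,K_{\bar T}+CqD)$ for an integer $C$ independent of $q$. In particular, $g$ is meromorphic. For germs with poles only on the boundary, put $v_e(g)=\min\{e\cdot I:g_I\ne0\}$. This is a valuation, and $\ord_\gamma\geq v_e$ for every arc with multiplicities $e$. By \eqref{eq:newton}, we have $v_e(g)>-q\mu(e)$.

\emph{Step 3: from forms to functions.} Choose an effective divisor $A$ such that $K_{\bar T}+D_{\rm red}+D+A$ is very ample. Let $\Sigma$ be a smooth member of this linear system that contains no component of a boundary stratum. There is a rational $r$-form $\omega_0$ with divisor $\Sigma-D_{\rm red}-D-A$.

We have $h^0(\Sigma,(K_{\bar T}+CqD)|_\Sigma)=O(q^{r-1})$. By Step 1, for large $q$ some non-zero $\omega\in\Omega_q$ vanishes along $\Sigma$. Then $f=\omega/\omega_0$ is regular on $T$. This gives the inequality for arcs centred in $T$, where $\mu(\gamma)=|\gamma|=0$.

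Near a boundary point, $f$ is the product of $g/\eta$ and a local equation of $D+A$, where $\eta$ is a local equation of $\Sigma$. The function $g/\eta$ has poles only on the boundary. Also $v_e(\eta)=0$ by the choice of $\Sigma$. Hence $\ord_\gamma f\geq v_e(g)+|\gamma|>-q\mu(\gamma)+|\gamma|$.
\end{proof}

\subsection{A finite set of inequalities}\label{ss:finite}

Let $T$ be as in Lemma \ref{lem:slice}, and assume $r\geq1$ and $\cN\neq0$. Choose $\alpha_i\in\cN$ such that the tensors $\alpha_i\otimes\alpha_i$ form a basis of the symmetric tensors in $\cN\otimes\cN$. Write $\nu\otimes\nu=\sum c_i(\nu)\,\alpha_i\otimes\alpha_i$. The $c_i$ are rational quadratic forms, and every quadratic map $Q$ on $\cN$ satisfies
\begin{equation}\label{eq:quad}
Q(\nu)=\sum_ic_i(\nu)\,Q(\alpha_i).
\end{equation}
Apply Proposition \ref{prop:BP} to each $\alpha_i|_T$, and shrink $T$ to an affine variety on which all the resulting biextensions exist. Let $\varphi_i$ be the associated functions and $\mu_i$ the local heights. For $\nu\in\cN_\R$, put
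\[
\varphi_\nu=\sum c_i(\nu)\varphi_i,\qquad\mu_\nu=\sum c_i(\nu)\mu_i .
\]
Fix a norm on $\cN_\R$, and a closed embedding of $T$ in affine space by non-zero functions $x_1,\dots,x_M$.

\begin{proposition}\label{prop:finite}
There is a finite set of pairs $(q,f)$, with $q\geq1$ an integer and $f$ a non-zero regular function on $T$, with the following property. For every $\nu\in\cN_\R$ of norm $1$, one of these pairs satisfies
\[
q\mu_\nu(\gamma)+\ord_\gamma f\geq\tfrac12|\gamma|\qquad\text{for every arc $\gamma$ in $T$.}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:quad} we have $i\partial\bar\partial\varphi_\nu=c\beta_\nu$. So Lemma \ref{lem:slice}(b) allows us to apply Lemma \ref{lem:L2} to $\varphi_\nu$. This gives a pair $(q,f)$ with $q\mu_\nu(\gamma)+\ord_\gamma f\geq|\gamma|$.

By Proposition \ref{prop:BP}(iii) and compactness of $\bar T$, there is a constant $C'$ with $|\mu_i(\gamma)|\le C'|\gamma|$ for all $i$ and $\gamma$. Hence the same pair satisfies the required inequality on a neighbourhood of $\nu$. Finitely many such neighbourhoods cover the unit sphere.
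\end{proof}

Finally, we remove from $T$ the zeros of the $x_i$ and of these functions $f$, so that all of them become units. We shrink $S'$ accordingly. The inequalities remain true, with $|\gamma|$ defined by the same functions $x_i$.

\section{Reduction modulo $p$}\label{s:proof}

\subsection{Definiteness}

All the results of the introduction follow from the next statement, which requires no primitivity.

\begin{theorem}\label{thm:main}
For all $N$ and $d$ there is an integer $p_0$ with the following property. Suppose that $k$ has characteristic $p>p_0$ and that $X\subset\PP^N_K$ has degree at most $d$. Then $Z^n_d(X)_0$ is independent of $\ell\ne p$. For $Z\in Z^n_d(X)_0$, the number $h(\nu_\ell(Z))$ is rational, non-negative and independent of $\ell$. It vanishes if and only if $\nu_\ell(Z)=0$.
\end{theorem}

\begin{proof}
We may fix $m$ and $n$. Geometrically integral subschemes of $\PP^N$ of degree at most $d$ have finitely many Hilbert polynomials, independently of the field \cite{Kl}. So all the varieties $X$ are fibres of one smooth projective family over a scheme $\cS$ of finite type over $\Z$. The subvarieties of codimension $n$ and degree at most $d$ of the fibres are parametrized by an $\cS$-scheme $\mathcal H$ of finite type, which carries a flat universal family.

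It suffices to prove the following: if $\cS$ is integral and dominates $\Spec\Z$, then the conclusion holds for all $K$-points of some dense open subset $\mathcal U\subset\cS$. Indeed, Noetherian induction then leaves only finitely many closed subschemes, each lying over a single prime, and we take $p_0$ to be the largest of these primes.

\emph{Step 1: the complex family.} Let $S$ be a smooth connected affine variety, \'etale over $\cS_\C$. We will replace $S$ finitely many times by a connected variety \'etale over it. Let $\V$ be the variation with fibres $H^{2n-1}(X_s,\Q(n))$. We may assume that its algebraic monodromy group is connected and that its local monodromy is unipotent. Choose an orthogonal decomposition
\[
\V=\V_0\oplus\W_1\oplus\dots\oplus\W_t ,
\]
where $\V_0$ is abelian and each $\W_j$ is irreducible and not abelian. These properties persist under further replacements of $S$.

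After scaling its polarization, $\V_0$ is the first homology of a polarized abelian scheme $\mathcal A/S$. Over any smooth $S$-variety, normal functions with values in $\V_0$ are rational multiples of algebraic sections of $\mathcal A$ \cite{An}.

Stratify the geometric generic fibre of $\mathcal H_S\to S$ into smooth irreducible pieces, and choose a point on each. After replacing $S$, we obtain finitely many smooth morphisms $H_i\to S$, each with connected fibres and a section, such that $\coprod H_i\to\mathcal H_S$ is surjective. Let $\mathcal Y_i$ be the universal subvariety over $H_i$, and let $Z_i$ be its restriction to the section.

The cycle $\mathcal Y_i-Z_i$ defines a normal function on $H_i$. Its $\W_j$-component vanishes. To see this, let $s\in S$ be Hodge generic. There is no non-zero morphism $H_1(H_{i,s},\Q)\to\W_{j,s}$, so this component is constant along $H_{i,s}$. It vanishes at the section, hence on all of $H_{i,s}$, and such fibres are dense. Thus the normal function of $\mathcal Y_i-Z_i$ is given by a point $P_i\in\mathcal A(H_i)\otimes\Q$.

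Let $\mathcal M$ be the finite-dimensional space of rational vectors $(a_i)$ such that $\sum a_iZ_i$ is null-homologous on the fibres. The normal functions of these cycles have $\V_0$-components in $\mathcal A(S)\otimes\Q$. Their $\W_j$-components form a finite-dimensional space $\cN_j$.

For each $j$ with $\cN_j\neq0$, apply Section \ref{s:complex} to $(\W_j,\cN_j)$. After replacing $S$, we obtain morphisms $\pi_j\colon S\to T_j$ such that $\W_j$, its polarization and $\cN_j$ are pulled back from $T_j$. Either $T_j$ is a point, or it carries the biextensions and units of Section \ref{ss:finite}. By construction $T_j$ maps to $\cS_\C$, and the variation on $T_j$ is a direct summand of the cohomology of the induced family.

\emph{Step 2: spreading out.} Choose a smooth $\Z$-algebra $R\subset\C$ over which $S$, the $H_i$ and the $T_j$ have good models. Enlarging $R$, we may assume that all the algebraic objects of Step 1 are defined over $R$, namely the morphisms, the polarized abelian scheme, its points and the units. There are only finitely many of these, by Proposition \ref{prop:finite}. We may also assume that $S\to\cS_R$ is \'etale, that $\coprod H_i\to\mathcal H_S$ is surjective, and that the coordinates $x_i$ embed each $T_j$ in affine space over $R$. Let $\mathcal U$ be the image of $S$ in $\cS$. It is open and non-empty.

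Let $x\in\mathcal U(K)$, where $k$ has characteristic $p>0$. The image of $S$ in $\cS_R$ pulls back along $x$ to a non-empty open subset of $\Spec(K\otimes_\Z R)$. Since $k$ is algebraically closed, this subset contains a point coming from a homomorphism $R\to k$. Fix one. After a finite extension of $K$, the point $x$ lifts to a $k$-morphism $U\to S_k$, where $U\subset B$ is a dense affine open subset.

Let $\ell\ne p$. The $\ell$-adic cohomology sheaves of the family are lisse over $\Rsh$. By Lemma \ref{lem:special}(a), the following therefore extend from $\C$ to $\Rsh$, after tensoring with $\Q_\ell$:
\begin{itemize}
\item the orthogonal decomposition of $\V$, and the polarized identification of $\V_0$ with $V_\ell\mathcal A$;
\item the sheaves on the $T_j$, the classes of the elements of $\cN_j$, and the biextensions;
\item the identifications of $\W_j$ and $\cN_j$ with pullbacks along $\pi_j$.
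\end{itemize}
Cycle classes of flat families, Abel--Jacobi classes and Kummer classes are defined over $\Rsh$ and commute with base change. By the same lemma, the identities among them found in Step 1 hold over $\Rsh$. They can therefore be restricted to the fibre over $k$.

\emph{Step 3: the height.} Let $Z=\sum_\lambda c_\lambda Y_\lambda\in Z^n_d(X)$. After extending $K$ and shrinking $U$, each $Y_\lambda$ comes from a lift $U\to H_{i(\lambda)}$. Write
\[
Z=\sum_\lambda c_\lambda\,(Y_\lambda-Z_{i(\lambda)})+\sum_ia_iZ_i .
\]
Fibrewise cycle classes are sections of lisse sheaves on the connected schemes $S_{\Rsh}$ and $H_{i,\Rsh}$. So the first sum is null-homologous, and $Z$ is null-homologous if and only if $(a_i)\in\mathcal M$. This condition does not involve $\ell$. Assume that it holds. By Steps 1 and 2, we have an orthogonal decomposition
\[
\nu_\ell(Z)=\kappa(P)+\sum_jg_j^*\nu_j .
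\]
Here $P\in\mathcal A(K)\otimes\Q$, the elements $\nu_j\in\cN_j$ and the morphisms $g_j\colon U\to T_{j,k}$ are independent of $\ell$. It suffices to prove the assertions of the theorem for each term. For the first term, they are Lemma \ref{lem:kummer}.

Fix $j$ and drop it from the notation. If $\nu=0$ or $T$ is a point, then $g^*\nu=0$. Otherwise, for each $b\in B\setminus U$, let $\gamma_b$ be the complex arc that Lemma \ref{lem:special}(b) attaches to $\Spec K_b\to T_k$. By that lemma and Proposition \ref{prop:BP}(ii), each class $g^*\alpha_i$ vanishes over $K_b$, and its local height there is $\mu_i(\gamma_b)$. Lemma \ref{lem:local} and \eqref{eq:quad} give
\[
h(g^*\nu)=\sum_{b\notin U}\mu_\nu(\gamma_b).
\]
This is a rational number independent of $\ell$.

Let $(q,f)$ be the pair that Proposition \ref{prop:finite} provides for $\nu/\|\nu\|$. The function $g^*f$ is a unit on $U$, so $\sum_{b\notin U}\ord_{\gamma_b}f=\sum_{b\in B}\ord_bg^*f=0$. Summing the inequalities over $b$, we obtain
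\begin{equation}\label{eq:final}
h(g^*\nu)\ \geq\ \frac{\|\nu\|^2}{2q}\sum_{b\in B}\max(0,-\ord_bg^*x_1,\dots,-\ord_bg^*x_M)\ \geq\ 0 .
\end{equation}
If $h(g^*\nu)=0$, then the functions $g^*x_i$ have no poles on $B$. So $g$ is constant, and $g^*\nu=0$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Combine Theorem \ref{thm:main} with \eqref{eq:hZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Let $Z$ be the generic fibre of the cycle. Let $U\subset B$ be a dense affine open subset over which $\cX$ is smooth. Write $R^i$ for the cohomology sheaves on $U$, and omit Tate twists. Since $z$ vanishes on the fibres over $B\setminus U$, it lifts to a class $\tilde z$ in the middle term of the Leray sequence
\[
0\to H^2_c(U,R^{2n-2})\to H^{2n}_c(\cX_U)\to H^1_c(U,R^{2n-1})\to0 .
\]
The image of $\tilde z$ on the right lifts $\nu_\ell(Z)$. This class is primitive, and $\mathcal L^{m+1-2n}z^2$ is a positive multiple of $\langle Z,L^{m+1-2n}Z\rangle$. By Theorem \ref{thm:index}, it remains to show that $\nu_\ell(Z)=0$ implies $z=0$.

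If $\nu_\ell(Z)=0$, then the image of $\tilde z$ comes from $\bigoplus_{b\notin U}H^0(K_b,R^{2n-1})$. By the local invariant cycle theorem \cite[3.6.1]{De}, it comes from $\bigoplus_{b\notin U}H^{2n-1}(\cX_b)$. Changing the lift, we may therefore assume $\tilde z\in H^2_c(U,R^{2n-2})$. Then $z=\iota_*y$, where $\iota$ is the inclusion of a smooth fibre and $y$ has degree $2n-2$.

By the global invariant cycle theorem \cite[\S6.2]{De} and duality, $\iota_*$ induces an injection on monodromy coinvariants in every degree. Hence $L^{m+2-2n}y$ vanishes in the coinvariants. By hard Lefschetz so does $y$, and $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
By Theorem \ref{thm:main}, the kernel of $\nu_\ell$ is the set of cycles of height zero, which is independent of $\ell$. Given finitely many cycles, pass to a common field of definition. The form $h$ is rational and positive definite on the $\Q$-span of their classes. So $\Q$-independent classes have non-zero Gram determinant, and they are therefore $\Q_\ell$-independent.
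\end{proof}

\subsection{Discussion and related work}

The closest earlier work is that of Gao and Zhang \cite{GZ1,GZ2}. They deduce bigness of a height line bundle from the rank of the Betti form, and obtain a lower bound for the heights of Ceresa and Gross--Schoen cycles over $\bar\Q$ on a dense open subset of the moduli space of curves. Lemma \ref{lem:L2} plays the role of their volume identity. Dong \cite{Do} has since studied geometric nefness of the Gross--Schoen line bundle in characteristic $0$. The description of local heights by monodromy and by the asymptotics of the biextension metric is due to Beilinson, Hain, Lear, Pearlstein and Brosnan; see \cite{Be,BP,Ha,Pe}.

Positivity in characteristic $0$ does not pass to characteristic $p$ formally, since nef line bundles can have reductions that are not nef \cite{La}. Our argument works because, away from the abelian part, positivity is witnessed by finitely many functions. Proposition \ref{prop:rank} allows the same functions to serve for all linear combinations of cycles. Inequality \eqref{eq:final} then shows that the non-abelian part of the height can vanish only when the base curve is contracted, which gives definiteness.

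\subsection{Future directions}

We have not proved \eqref{eq:index} for all cycles in a fixed characteristic. Our bound $p_0$ depends on $d$, and the proof gives no estimate for it. It would be interesting to make it explicit, for instance for lines on quintic threefolds. Our definiteness statement also concerns $\ell$-adic Abel--Jacobi classes, and it says nothing about the kernel of the Abel--Jacobi map on Chow groups.

\end{document}
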